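\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\w}{\mathcal{W}}
\newcommand{\mo}{\mathcal{M}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\lm}{\bm{\lambda}}
\newcommand{\mug}{\bm{\mu}}
\newcommand{\p}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\un}[1]{\underline{#1}}
\DeclareMathOperator{\Rel}{Re}
\DeclareMathOperator{\id}{Id}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

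\title{A short proof of the instability of long two-pulse periodic waves in some Hamiltonian PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quasilinear Korteweg--de Vries equations and Euler--Korteweg systems may have periodic waves that split on each cell, as the period grows, into a bright soliton and a dark soliton. Courant proved that such waves have a positive co-periodic eigenvalue under a sign condition on the Boussinesq momenta, and an unstable eigenvalue for every Floquet exponent when one of the solitons is unstable. We prove both statements without asymptotic expansions or Evans functions. The first comes from minimizing a Rayleigh quotient over even functions, and turns out to require no sign condition. The second comes from taking the limit of a polynomial of degree at most two, provided by Pontryagin's invariant subspace theorem. The long-wavelength limit enters only through the continuous dependence of solutions of an ODE on their data.
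\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the spectral instability of periodic traveling waves whose profile runs just outside a figure-eight of homoclinic orbits. The equations are the Hamiltonian PDEs of \cite{BMR16,BMR20}, which include quasilinear Korteweg--de Vries equations and Euler--Korteweg systems. Background on the spectral theory of nonlinear waves can be found in \cite{KP13}.

A long periodic wave with a single pulse per period generically has the co-periodic stability properties of its limiting soliton \cite{BMR20}. Courant \cite{Cou26} showed that \emph{two-pulse periodic waves}, which carry a bright and a dark pulse, behave differently: they are unstable even when both solitons are stable. The proof in \cite{Cou26} has two halves. In one, singular integrals are expanded to several orders to find the signature of the Hessian of the action, and a parity criterion from \cite{BMR16} is applied. In the other, a renormalized periodic Evans function is shown to converge, in the line of \cite{Gar97,SS01,YZ19}. Related analyses of long periodic patterns rely on Lin's method \cite{PS22} or on exponential dichotomies \cite{BdR25}.

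We obtain both halves from the second variation of the energy. The basic observation is that this quadratic form is nonnegative on perturbations whose first component vanishes at the crest and at the trough of the wave.

For the first half, it follows that the form is nonnegative on odd perturbations. A positive eigenvalue then exists as soon as one even perturbation has negative energy and preserves the mean and the impulse to first order. Each soliton supplies an even direction of negative energy, which can be taken with compact support and zero integral. This leaves two directions and only one constraint, so the wave is always unstable. In particular the degenerate case left open in \cite{Cou26} is settled.

The variational principle behind this step is classical. It goes back to Vakhitov and Kolokolov \cite{VK73}, see also \cite{Gri88}, and our version is in substance a special case of the count of Lin and Zeng \cite{LZ22} for separable Hamiltonian systems. For index counts for periodic waves of KdV type, see \cite{BJK11,KD15}. Reflection symmetry and even test functions with disjoint supports are also used by Li and Yang \cite{LY26} for steep Stokes waves.

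For the second half, the same observation shows that the form has at most two negative directions, whatever the Floquet exponent. Pontryagin's theorem \cite{Pon44} then gives a polynomial of degree at most two, whose roots are eigenvalues and which makes the form nonnegative. This inequality involves only differential operators, so it passes to the soliton limit, where it forces a root to approach the unstable eigenvalue of the soliton or its mirror image. Such definitizing polynomials are a standard tool for indefinite inner products. We refer to \cite{LN83} for the perturbation theory of definitizable operators and to \cite{CP10} for the use of Pontryagin's theorem in the stability of waves.

Section~\ref{s:frame} sets up the problem and states the theorem. Its two parts are proved in Sections~\ref{s:coper} and~\ref{s:floquet}. Appendix~\ref{s:app} recalls the short fixed point proof of Pontryagin's theorem, so that only textbook facts about ODEs and functional analysis are taken for granted.

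\section{Framework and main results}\label{s:frame}

\subsection{The Hamiltonian PDEs}

The equations are those of \cite{Cou26}, namely
\[
\p_tU=\p_x\big(B\,\delta\Hm[U]\big),\qquad U(t,x)\in\R^N,
\]
where $\delta$ is the variational derivative and $B$, $\Hm$ are as follows.

\begin{assumption}\label{a:H}
Let $b\neq0$, and let $f$, $\ka>0$, $\tau>0$ be smooth functions on an open interval $I$. One of the following holds.
\begin{itemize}
\item $N=1$, $U=v$, $B=b$ and $\Hm=\frac12\ka(v)v_x^2+f(v)$.
\item $N=2$, $U=(v,u)$, $B=\left(\begin{smallmatrix}0&b\\b&0\end{smallmatrix}\right)$ and $\Hm=\frac12\ka(v)v_x^2+f(v)+\frac12\tau(v)u^2$.
\end{itemize}
\end{assumption}

The impulse is $Q(U)=\frac12U\cdot B^{-1}U$. Primes will denote derivatives in $x$, and subscripts $v$ derivatives in $v$.

\subsection{Traveling waves}

A profile of speed $c$ solves $\delta(\Hm+cQ)[U]+\lm=0$ for some $\lm\in\R^N$. This amounts to
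\begin{equation}\label{e:profile}
\ka(v)v''+\tfrac12\ka_v(v)v'^2+\w_v(v;\lm,c)=0,
\end{equation}
together with $u=g(v):=-(\frac cbv+\lambda_2)/\tau(v)$ when $N=2$. The potential is
\[
\w=-f-\frac{c}{2b}v^2-\lambda v\quad(N=1),\qquad
\w=-f+\tfrac12\tau g^2-\lambda_1v\quad(N=2),
\]
and $\mu=\frac12\ka v'^2+\w$ is constant along solutions. We write $\mug=(\mu,\lm,c)$ and fix a limiting value $\mug_*=(\mu_*,\lm_*,c_*)$.

\begin{assumption}\label{a:W}
There are $v_\ell^s<v_s<v_r^s$ in $I$ such that $\w=\w(\cdot\,;\lm_*,c_*)$ equals $\mu_*$ at these three points, is less than $\mu_*$ on $(v_\ell^s,v_s)\cup(v_s,v_r^s)$, and satisfies
\[
\w_v(v_\ell^s)<0,\qquad \w_v(v_s)=0,\qquad \w_{vv}(v_s)<0,\qquad \w_v(v_r^s)>0.
\]
\end{assumption}

For $i\in\{\ell,r\}$, the solution of \eqref{e:profile} with parameters $(\lm_*,c_*)$ and data $(v,v')(0)=(v_i^s,0)$ defines a soliton $U_i$, dark for $i=\ell$ and bright for $i=r$. It is even, and its $v'$ vanishes only at $0$, where $v''\neq0$. Both solitons converge exponentially at $\pm\infty$, with all their derivatives, to the constant state $U_s$ corresponding to the saddle point $v_s$.

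For $\mug$ near $\mug_*$, the implicit function theorem continues $v_s$ as a local maximum of $\w$, with value $\mu_s(\lm,c)$, and continues $v_i^s$ as a simple root $v_i(\mug)$ of $\w=\mu$. When $\mu>\mu_s(\lm,c)$, the solution with data $(v_r(\mug),0)$ defines the \emph{two-pulse periodic wave} $\un U$, whose period we call $X$. Its crest and trough lie at
\[
x_r=0,\qquad x_\ell=X/2,\qquad\text{with}\quad (\un v,\un v')(x_i)=(v_i(\mug),0).
\]
The profile $\un U$ is even and $\un v'$ vanishes exactly on $\frac X2\Z$. As in \cite{Cou26}, ``of sufficiently large period'' means that $\mug$ is sufficiently close to $\mug_*$.

Linearizing about any of these profiles, in its moving frame, gives $\p_tV=\Al V$ with
\[
\Al=B\p_x\A,\qquad \A=\operatorname{Hess}(\Hm+cQ)[U].
\]
For $N=2$ and $V=(\phi,\psi)$, the identities $\tau_vg+\frac cb=-\tau g_v$ and $f_{vv}+\frac12\tau_{vv}g^2=-\w_{vv}+\tau g_v^2$ give
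\begin{equation}\label{e:A}
\A V=\begin{pmatrix}L\phi-\beta\tau(\psi-\beta\phi)\\ \tau(\psi-\beta\phi)\end{pmatrix},
\qquad L\phi=-(\ka\phi')'+q\phi,
\end{equation}
where $\beta=g_v$ and $q=-\w_{vv}+\frac12\ka_{vv}v'^2-(\ka_vv')'$. All coefficients are evaluated along the profile, so they are real and even. For $N=1$ we have $V=\phi$ and $\A=L$. We treat both cases at once: when $N=1$, delete the second components and all terms containing $\tau$ or $\beta$. Differentiating the profile equations yields
\[
Lv'=0,\qquad \A U'=0.
\]

With $Z=\A V$, the equation $(\Al-z)V=R$ reads
\begin{equation}\label{e:ode}
(\ka\phi')'=q\phi-Z_1-\beta Z_2,\qquad Z'=B^{-1}(zV+R),\qquad\text{where }\psi=\beta\phi+Z_2/\tau.
\end{equation}
This is a first-order linear system for $(\phi,\ka\phi',Z)$. Hence distributional solutions $V$ are smooth when $R$ is smooth.

From now on $\A$, $\Al$ refer to the periodic wave, and $\A_i$, $\Al_i$ to the solitons.

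\subsection{Main result and outline of the proof}

For $|\gamma|=1$, a function is \emph{$\gamma$-periodic} if $V(\cdot+X)=\gamma V$. We call $z$ a \emph{$\gamma$-eigenvalue} if $\Al V=zV$ has a nonzero $\gamma$-periodic solution. The Floquet exponent $\xi$ is given by $\gamma=e^{\mathrm i\xi X}$, so co-periodic perturbations correspond to $\gamma=1$. The soliton $U_i$ is \emph{spectrally unstable} if the spectrum of $\Al_i$ on $L^2(\R)$ meets $\C_+=\{\Rel z>0\}$.

\begin{theorem}\label{t:main}
Under Assumptions~\ref{a:H} and~\ref{a:W}, every two-pulse periodic wave of sufficiently large period has the following properties.
\begin{enumerate}[label=(\roman*)]
\item The operator $\Al$ has a positive real eigenvalue with Floquet exponent $\xi=0$.
\item If one of the two solitons is spectrally unstable, then $\Al$ has an eigenvalue in $\C_+$ for every Floquet exponent.
\end{enumerate}
\end{theorem}

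The main theorem of \cite{Cou26} is this statement with an additional hypothesis in (i), namely $\dd_c^2\mo_\ell+\dd_c^2\mo_r>0$. There $\mo_i$ is the Boussinesq momentum of $U_i$ and $\dd_c$ is the derivative in the speed at fixed endstate. That hypothesis comes from counting positive eigenvalues modulo two, and it plays no role below. Thus (i) also applies when both solitons are spectrally stable and $\dd_c^2\mo_\ell=\dd_c^2\mo_r=0$.

Part (i) combines an instability criterion, Proposition~\ref{p:crit}, with the test functions of Lemma~\ref{l:neg}. Since (i) is unconditional, it contains the case $\gamma=1$ of (ii). For $\gamma\neq1$ we construct a polynomial in Proposition~\ref{p:poly} and take its limit in Proposition~\ref{p:limit}.

\section{Even directions of negative energy}\label{s:coper}

\subsection{Preliminaries on the energy form}

We write $\langle V,W\rangle=\int V\cdot\overline W\,\dd x$. The integral is taken over one period for $\gamma$-periodic functions, and over $\R$ when we deal with a soliton. Let $\HH_\gamma$ be the space of $\gamma$-periodic $V=(\phi,\psi)\in H^1_{\rm loc}\times L^2_{\rm loc}$. The Hermitian form $a(V,W)=\langle\A V,W\rangle$ is continuous on $\HH_\gamma$, and
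\begin{equation}\label{e:form}
a(V):=a(V,V)=\int\Big(\ka|\phi'|^2+q|\phi|^2+\tau|\psi-\beta\phi|^2\Big)\,\dd x.
\end{equation}
The same formula along $U_i$ defines a continuous form $a_i$ on $H^1(\R)$. As $B\p_x$ is skew-symmetric,
\begin{equation}\label{e:skew}
a(\Al V,W)=\langle B\p_x\A V,\A W\rangle=-a(V,\Al W)
\end{equation}
for smooth $V,W\in\HH_\gamma$. The same holds for $a_i$ and $\Al_i$ on $H^\infty(\R)=\bigcap_kH^k(\R)$.

For a given wave, set $C=1+\max|q|$ and equip $\HH_\gamma$ with the equivalent Hilbert norm
\begin{equation}\label{e:norm}
\|V\|^2=a(V)+C\int|\phi|^2\,\dd x.
\end{equation}
By Rellich's theorem, $a$ is then represented by $\id-K$ with $K$ compact and self-adjoint. So $a$ is weakly lower semicontinuous along sequences, and the Fredholm alternative applies to $\A W=Y$. For $\gamma=1$ it also applies within odd functions, since $\A$ preserves parity.

\begin{lemma}\label{l:jacobi}
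Let $V=(\phi,\psi)\in\HH_\gamma$.
\begin{enumerate}[label=(\alph*)]
\item If $\phi(0)=\phi(X/2)=0$, then $a(V)\ge0$. In particular $a\geq0$ on odd elements of $\HH_1$.
\item Suppose $\A V=0$. If $\gamma\ne1$, then $V=0$. If $\gamma=1$ and $V$ is odd, then $V\in\C\,\un U'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=\un v'$, so that $Lh=0$.

(a) Let $J$ be $(0,X/2)$ or $(X/2,X)$. Since $h$ has no zero in $J$, an integration by parts gives Jacobi's identity
\[
\int_J\big(\ka|\chi'|^2+q|\chi|^2\big)\,\dd x=\int_J\ka h^2\,|(\chi/h)'|^2\,\dd x\ge0,\qquad \chi\in C_c^\infty(J).
\]
By density the left-hand side is nonnegative on $H^1_0(J)$, which contains $\phi|_J$. Now use \eqref{e:form}.

(b) By \eqref{e:A}, $\psi=\beta\phi$ and $L\phi=0$, so the Wronskian $\ka(\phi'h-\phi h')$ is constant. It is zero if $\gamma\neq1$, being $\gamma$-periodic. It is also zero if $\phi$ is odd, because then $\phi(0)=h(0)=0$. In both cases $V$ is a multiple of the periodic function $\un U'=(h,\beta h)$, and this forces $V=0$ when $\gamma\ne1$.
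\end{proof}

To move a test function $V\in C_c^\infty(\R)$ from the soliton $U_i$ to the periodic wave, we set
\[
T_i^\gamma V=\sum_{k\in\Z}\gamma^k\,V(\cdot-x_i-kX)\in\HH_\gamma.
\]
The next lemma is all that we need about large periods.

\begin{lemma}\label{l:conv}
Consider two-pulse waves with $\mug_n\to\mug_*$, numbers $\gamma_n$ of modulus one, and polynomials $p_n\to p$ of degree at most two. Then $X\to\infty$ and, for $i\in\{\ell,r\}$ and $V\in C_c^\infty(\R)$,
\[
a\big(p_n(\Al)\,T_i^{\gamma_n}V\big)\longrightarrow a_i\big(p(\Al_i)V\big).
\]
Here $X$, $a$, $\Al$ and $T_i^{\gamma_n}$ are those of the $n$-th wave.
\end{lemma}

\begin{proof}
The data $(v_i(\mug_n),0)$ tend to $(v_i^s,0)$. By continuous dependence in \eqref{e:profile}, $\un U(x_i+\cdot)\to U_i$ uniformly on compact sets, with all derivatives. The first component of $U_r$ exceeds $v_s$ everywhere, whereas $\un v(X/2)\to v_\ell^s<v_s$. Hence $X\to\infty$.

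For large $n$, $T_i^{\gamma_n}V$ equals $V(\cdot-x_i)$ on the period centered at $x_i$. Differential operators do not enlarge supports. So, after translation, the left-hand side is an integral over the support of $V$, and its integrand converges uniformly to that of the right-hand side.
\end{proof}

\subsection{A variational instability criterion}

In the rest of this section all functions are real. Consider the closed subspace
\[
E=\Big\{V\in\HH_1\ :\ V\text{ is even},\quad \int_0^XV\,\dd x=0,\quad \langle V,B^{-1}\un U\rangle=0\Big\}.
\]

\begin{proposition}\label{p:crit}
If $a$ takes a negative value on $E$, then $\Al$ has a positive $1$-eigenvalue.
\end{proposition}

\begin{proof}
We first invert $\Al$ on $E$. For $V\in E$, the function $Y_V(x)=B^{-1}\int_0^xV$ is odd and periodic, and $\langle Y_V,\un U'\rangle=-\langle V,B^{-1}\un U\rangle=0$. By Lemma~\ref{l:jacobi}(b) and the Fredholm alternative, there is a unique odd $GV\in\HH_1$ with $\langle GV,\un U'\rangle=0$ and
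\[
\A GV=Y_V,\qquad\text{hence}\qquad \Al GV=V.
\]
The operator $G\colon E\to\HH_1$ is compact, because $V\mapsto Y_V$ is compact into $L^2$. Therefore $m(V):=a(GV)$ is continuous along weakly convergent sequences. By Lemma~\ref{l:jacobi}(a), $m\ge0$. If $m(V)=0$, the Cauchy--Schwarz inequality for $a$ on odd functions gives $\langle Y_V,Y_V\rangle=a(GV,Y_V)=0$, so $V=0$. Thus $m$ is positive definite, and by hypothesis
\[
\sigma:=\inf\{a(V)\ :\ V\in E,\ m(V)=1\}\in[-\infty,0).
\]

This infimum is attained. Let $(V_n)$ be a minimizing sequence with $a(V_n)<0$. If $\|V_n\|\to\infty$ along a subsequence, every weak limit point of $V_n/\|V_n\|$ along it satisfies $m=0$, and so is zero. Then \eqref{e:norm} and Rellich's theorem give $a(V_n/\|V_n\|)\to1$, which is absurd. So $(V_n)$ is bounded, and a weak limit point $V\in E$ satisfies $m(V)=1$ and $a(V)\le\sigma$. We may now write $\sigma=-z^2$ with $z>0$, and the Euler--Lagrange equation is
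\[
a(V,\tilde V)=-z^2a(GV,G\tilde V)=-z^2\langle GV,Y_{\tilde V}\rangle,\qquad \tilde V\in E.
\]

Let $Y$ be smooth, odd and periodic with $\langle Y,\un U'\rangle=0$. Then $\tilde V=BY'$ belongs to $E$ and $Y_{\tilde V}=Y$, so the equation above becomes $\langle\Al V-z^2GV,Y\rangle=0$. The periodic distribution $\Al V-z^2GV$ is odd, so it equals $s\un U'$ for some $s\in\R$. Since $\Al\un U'=0$, the odd function $W=GV+sz^{-2}\un U'$ satisfies
\[
\Al V=z^2W,\qquad \Al W=V.
\]
Therefore $\Al(V+zW)=z(V+zW)$, and $V+zW\ne0$ because its even part is $V$.
\end{proof}

\subsection{Conclusion for co-periodic perturbations}

\begin{lemma}\label{l:neg}
For $i\in\{\ell,r\}$ there is an even $V_i\in C_c^\infty(\R;\R^N)$ with $\int_\R V_i\,\dd x=0$ and $a_i(V_i)<0$.
\end{lemma}

\begin{proof}
Let $h$ be the first component of $U_i'$, and put $e(\phi,\chi)=\int_\R(\ka\phi'\chi'+q\phi\chi)\,\dd x$. The even function $|h|\in H^1(\R)$ solves $L|h|=0$ on each half-line. Integrating by parts on both half-lines gives
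\[
e(|h|,\chi)=-2\alpha\,\chi(0)\quad\text{for }\chi\in H^1(\R),\qquad \alpha:=(\ka|h'|)\big|_{x=0}>0.
\]
In particular $e(|h|,|h|)=0$. Take $\phi=|h|+t\exp(-x^2)$ and $V=(\phi,\beta\phi)$. Then $V$ is even, and $a_i(V)=e(\phi,\phi)=-4\alpha t+O(t^2)$ is negative for small $t>0$.

By density we may replace $V$ with an even element of $C_c^\infty(\R)$ and keep $a_i(V)<0$. Let $\rho\in C_c^\infty(\R)$ be even with integral one, and set
\[
V_i=V-\eta\,\rho(\eta\,\cdot)\int_\R V\,\dd x.
\]
This function has zero integral, and the correction is $O(\eta^{1/2})$ in $H^1(\R)$. So $a_i(V_i)<0$ for small $\eta>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
The functions $T_\ell^1V_\ell$ and $T_r^1V_r$ are even and have zero mean. By Lemma~\ref{l:conv} with $p_n=1$, for $\mug$ close to $\mug_*$ their supports are disjoint and $a$ is negative on each of them. So $a$ is negative definite on the plane that they span. This plane contains a nonzero solution of the single equation $\langle V,B^{-1}\un U\rangle=0$. Such a $V$ lies in $E$, and Proposition~\ref{p:crit} applies.
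\end{proof}

\section{Limit of the definitizing polynomials}\label{s:floquet}

\subsection{The polynomial of a periodic wave}

We use Pontryagin's theorem in the following form, which is proved in Appendix~\ref{s:app}.

\begin{theorem}[\cite{Pon44}]\label{t:pont}
On a complex Hilbert space, let $a$ be the Hermitian form represented by $\id-K$, where $K$ is compact and self-adjoint and $\id-K$ is injective. Let $k$ be the number of negative eigenvalues of $\id-K$, with multiplicity. Let $S$ be a bounded operator with $a(SV,W)=-a(V,SW)$ for all $V,W$. Then $S$ has an invariant subspace $F$ of dimension $k$ such that $a(V)\geq0$ for every $V$ that is $a$-orthogonal to $F$.
\end{theorem}

Observe that $V(x)\mapsto\overline{V(-x)}$ preserves $\gamma$-periodicity and anticommutes with $\Al$. Consequently,
\begin{equation}\label{e:sym}
z\text{ is a $\gamma$-eigenvalue}\iff-\bar z\text{ is a $\gamma$-eigenvalue}.
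\end{equation}

\begin{proposition}\label{p:poly}
For each two-pulse wave and each $\gamma\ne1$ there is a nonzero polynomial $p$ of degree at most two, all of whose roots are $\gamma$-eigenvalues, such that
\[
a\big(p(\Al)V\big)\ge0\qquad\text{for all smooth }V\in\HH_\gamma.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{l:jacobi}, the form $a$ on $\HH_\gamma$ has no kernel and is nonnegative on a subspace of codimension two. So it is as in Theorem~\ref{t:pont}, with $k\le2$. Since $\gamma\ne1$, Fourier series show that $B\p_x$ has a bounded skew-adjoint inverse on $\gamma$-periodic $L^2$ functions. Hence $S=\A^{-1}(B\p_x)^{-1}$ is bounded on $\HH_\gamma$, and
\[
a(SV,W)=\langle(B\p_x)^{-1}V,W\rangle=-a(V,SW).
\]

Let $F$ be given by Theorem~\ref{t:pont}. From $\Al S=\id$ and $\dim F<\infty$ we get $SF=F$, and then $\Al F=F$. Let $z_1,\dots,z_k$ be the eigenvalues of $\Al|_F$, with multiplicity. They are $\gamma$-eigenvalues, and $\prod_j(z_j-\Al)$ vanishes on $F$. In particular the elements of $F$ are smooth, by \eqref{e:ode}. Set
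\[
p(z)=\prod_{j=1}^k(z+\bar z_j).
\]
Its roots are $\gamma$-eigenvalues by \eqref{e:sym}. For smooth $V\in\HH_\gamma$ and $W\in F$, \eqref{e:skew} gives
\[
a\big(p(\Al)V,W\big)=a\Big(V,\prod_j(z_j-\Al)W\Big)=0.
\]
So $p(\Al)V$ is $a$-orthogonal to $F$, which proves the inequality.
\end{proof}

\subsection{Convergence to an unstable eigenvalue of a soliton}

We first check the standard fact that the unstable spectrum of a soliton consists of eigenvalues.

\begin{lemma}\label{l:eigen}
If $z_*\in\C_+$ is in the spectrum of $\Al_i$, then $\Al_i\Phi=z_*\Phi$ for some nonzero $\Phi\in H^\infty(\R)$.
\end{lemma}

\begin{proof}
Let $M(x)$ be the matrix of the system \eqref{e:ode} for $U_i$ and $z=z_*$. At $\pm\infty$ it tends to the matrix $M_\infty$ of the constant state $U_s$. An imaginary eigenvalue $\mathrm i\zeta$ of $M_\infty$ would give $V_0\ne0$ with $\mathrm i\zeta B\hat AV_0=z_*V_0$, where $\hat A$ is the symbol of \eqref{e:A} at $U_s$ and frequency $\zeta$. This symbol is positive definite, since there $q=-\w_{vv}(v_s)>0$. Taking the Hermitian product with $\hat AV_0$ would give $\Rel z_*=0$.

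So $\p_x-M_\infty\colon H^1(\R)\to L^2(\R)$ is invertible, by Fourier transform, and $\p_x-M$ is a compact perturbation of it. When $V,R\in L^2(\R)$, \eqref{e:ode} puts $(\phi,\ka\phi',Z)$ in $H^1(\R)$. Hence, if $\p_x-M$ were invertible, $\Al_i-z_*$ would be invertible too. By the Fredholm alternative $\p_x-M$ has a nontrivial kernel. This kernel lies in $H^\infty(\R)$, because $M$ and all its derivatives are bounded, and it provides $\Phi$.
\end{proof}

\begin{proposition}\label{p:limit}
Let $z_*\in\C_+$ be in the spectrum of $\Al_i$, with $i\in\{\ell,r\}$, and let $\varepsilon>0$. If $\mug$ is close enough to $\mug_*$, then for every $\gamma\neq1$ there is a $\gamma$-eigenvalue $z$ with $|z-z_*|<\varepsilon$.
\end{proposition}

\begin{proof}
Suppose that this fails along sequences $\mug_n\to\mug_*$ and $\gamma_n\ne1$. Let $p_n$ be the polynomials of Proposition~\ref{p:poly}, rescaled so that their coefficient vectors in $\C^3$ have norm one. Along a subsequence, $p_n\to p\neq0$. By \eqref{e:sym}, $p_n$ has no root in the discs of radius $\varepsilon$ about $z_*$ and $-\bar z_*$. Hurwitz's theorem then gives
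\[
\omega:=\overline{p(z_*)}\;p(-\bar z_*)\neq0.
\]
Apply Proposition~\ref{p:poly} to $T_i^{\gamma_n}V$ and let $n\to\infty$. Lemma~\ref{l:conv} yields
\begin{equation}\label{e:pos}
a_i\big(p(\Al_i)V\big)\ge0
\end{equation}
for $V\in C_c^\infty(\R)$. By density in $H^7(\R)$, this extends to $V\in H^\infty(\R)$.

Let $\Phi$ be given by Lemma~\ref{l:eigen}. From \eqref{e:skew} we get $(z_*+\bar z_*)\,a_i(\Phi)=0$, so $a_i(\Phi)=0$. We also get $a_i(p(\Al_i)W,\Phi)=p(-\bar z_*)\,a_i(W,\Phi)$ for every $W\in H^\infty(\R)$. Choose $W=\A_i\Phi$. Then $a_i(W,\Phi)=\langle W,W\rangle$, and $W\neq0$ because $BW'=z_*\Phi$. Since $p(\Al_i)\Phi=p(z_*)\Phi$, we find for $t\in\C$
\[
a_i\big(p(\Al_i)(\Phi+tW)\big)=2\Rel(t\omega)\,\langle W,W\rangle+O(|t|^2).
\]
This is negative for $t=-s\bar\omega$ with $s>0$ small, which contradicts \eqref{e:pos}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
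Let $z_*\in\C_+$ be in the spectrum of one of the solitons. Proposition~\ref{p:limit} with $\varepsilon=\Rel z_*$ handles all $\gamma\ne1$ at once, and part (i) handles $\gamma=1$.
\end{proof}

\begin{remark}
The computations of \cite{Cou26} give further information that is not part of the main theorem and that we do not recover. This includes the signature of the Hessian of the action, as well as the multiplicity and the exponential rate of convergence of the eigenvalues near $z_*$.
\end{remark}

\appendix
\section{Pontryagin's invariant subspace}\label{s:app}

We prove Theorem~\ref{t:pont} by the fixed point method of Krein \cite{Kre50,Kre64}; see also \cite{Fan63}.

Split the space as $H_-\oplus H_+$ according to the sign of $\id-K$, so that $\dim H_-=k$. As $\id-K$ is invertible, there are equivalent Hilbert norms $|\cdot|$ on $H_\pm$ with
\[
a(V_-+V_+)=|V_+|^2-|V_-|^2.
\]
A subspace on which $a\le0$ meets $H_+$ only at $0$, so its dimension is at most $k$. Those of dimension $k$ are exactly the graphs of the linear maps $\Gamma\colon H_-\to H_+$ of norm at most one. These maps form a closed bounded convex subset $\mathcal B$ of the Hilbert space $H_+^k$, and $\mathcal B$ is therefore weakly compact.

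For small $t>0$, the operator $P=(\id+tS)(\id-tS)^{-1}$ is bounded and invertible. It preserves $a$, because $a(V\pm tSV)=a(V)+t^2a(SV)$. So it sends the graph of $\Gamma\in\mathcal B$ to the graph of another element of $\mathcal B$, which in block notation is
\[
(P_{+-}+P_{++}\Gamma)(P_{--}+P_{-+}\Gamma)^{-1}.
\]
This expression is weakly continuous in $\Gamma$: the first factor is a continuous affine function of $\Gamma$, and the second is the inverse of a $k\times k$ matrix with weakly continuous entries. By the Schauder--Tychonoff theorem, a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point. We thus obtain a graph $F$ with $PF=F$.

The injective operator $(\id-tS)^{-1}=\frac12(P+\id)$ maps the finite-dimensional space $F$ into itself, hence onto itself. It follows that $SF\subset F$. Finally, suppose that $V$ is $a$-orthogonal to $F$ and $a(V)<0$. Then $V\notin F$, and $a\le0$ on the $(k+1)$-dimensional space $F\oplus\C V$, which is impossible. \qed

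\begin{thebibliography}{BMR20}

\bibitem[BdR25]{BdR25}
L.~Bengel and B.~de~Rijk.
Multiple front and pulse solutions in spatially periodic systems.
arXiv:2502.02467, 2025.

\bibitem[BMR16]{BMR16}
S.~Benzoni-Gavage, C.~Mietka, and L.~M. Rodrigues.
Co-periodic stability of periodic waves in some Hamiltonian PDEs.
\emph{Nonlinearity}, 29(11):3241--3308, 2016.

\bibitem[BMR20]{BMR20}
S.~Benzoni-Gavage, C.~Mietka, and L.~M. Rodrigues.
Stability of periodic waves in Hamiltonian PDEs of either long wavelength or small amplitude.
\emph{Indiana Univ. Math. J.}, 69(2):545--619, 2020.

\bibitem[BJK11]{BJK11}
J.~C. Bronski, M.~A. Johnson, and T.~Kapitula.
An index theorem for the stability of periodic travelling waves of Korteweg--de Vries type.
\emph{Proc. Roy. Soc. Edinburgh Sect. A}, 141(6):1141--1173, 2011.

\bibitem[CP10]{CP10}
M.~Chugunova and D.~Pelinovsky.
Count of eigenvalues in the generalized eigenvalue problem.
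\emph{J. Math. Phys.}, 51:052901, 2010.

\bibitem[Cou26]{Cou26}
T.~Courant.
Instability of two-pulse periodic waves with long wavelength in some Hamiltonian PDEs.
arXiv:2602.17317, 2026.

\bibitem[Fan63]{Fan63}
K.~Fan.
Invariant subspaces of certain linear operators.
\emph{Bull. Amer. Math. Soc.}, 69:773--777, 1963.

\bibitem[Gar97]{Gar97}
R.~A. Gardner.
Spectral analysis of long wavelength periodic waves and applications.
\emph{J. Reine Angew. Math.}, 491:149--182, 1997.

\bibitem[Gri88]{Gri88}
M.~Grillakis.
Linearized instability for nonlinear Schr\"odinger and Klein--Gordon equations.
\emph{Comm. Pure Appl. Math.}, 41:747--774, 1988.

\bibitem[KD15]{KD15}
T.~Kapitula and B.~Deconinck.
On the spectral and orbital stability of spatially periodic stationary solutions of generalized Korteweg--de Vries equations.
In \emph{Hamiltonian Partial Differential Equations and Applications}, pages 285--322. Springer, 2015.

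\bibitem[KP13]{KP13}
T.~Kapitula and K.~Promislow.
\emph{Spectral and Dynamical Stability of Nonlinear Waves}.
Springer, 2013.

\bibitem[Kre50]{Kre50}
M.~G. Krein.
On an application of the fixed point principle in the theory of linear transformations of spaces with an indefinite metric.
\emph{Uspekhi Mat. Nauk}, 5(2):180--190, 1950.

\bibitem[Kre64]{Kre64}
M.~G. Krein.
A new application of the fixed-point principle in the theory of operators in a space with indefinite metric.
\emph{Dokl. Akad. Nauk SSSR}, 154(5):1023--1026, 1964.

\bibitem[LN83]{LN83}
H.~Langer and B.~Najman.
Perturbation theory for definitizable operators in Krein spaces.
\emph{J. Operator Theory}, 9(2):297--317, 1983.

\bibitem[LY26]{LY26}
J.~Li and S.~Yang.
Unstable spectra of near-extreme Stokes waves across all Floquet exponents.
arXiv:2612.26626, 2026.

\bibitem[LZ22]{LZ22}
Z.~Lin and C.~Zeng.
Separable Hamiltonian PDEs and turning point principle for stability of gaseous stars.
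\emph{Comm. Pure Appl. Math.}, 75, 2022. arXiv:2005.00973.

\bibitem[PS22]{PS22}
R.~Parker and B.~Sandstede.
Periodic multi-pulses and spectral stability in Hamiltonian PDEs with symmetry.
\emph{J. Differential Equations}, 334, 2022. arXiv:2010.05728.

\bibitem[Pon44]{Pon44}
L.~S. Pontryagin.
Hermitian operators in spaces with indefinite metric.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 8:243--280, 1944.

\bibitem[SS01]{SS01}
B.~Sandstede and A.~Scheel.
On the stability of periodic travelling waves with large spatial period.
\emph{J. Differential Equations}, 172(1):134--188, 2001.

\bibitem[VK73]{VK73}
N.~G. Vakhitov and A.~A. Kolokolov.
Stationary solutions of the wave equation in a medium with nonlinearity saturation.
\emph{Radiophys. Quantum Electron.}, 16:783--789, 1973.

\bibitem[YZ19]{YZ19}
Z.~Yang and K.~Zumbrun.
Convergence as period goes to infinity of spectra of periodic traveling waves toward essential spectra of a homoclinic limit.
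\emph{J. Math. Pures Appl.}, 132:27--40, 2019.

\end{thebibliography}

\end{document}
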